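\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{cor}[thm]{\sc Corollary}
\renewcommand{\proofname}{\sc Proof}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{A degree count for the $b$-functions of prehomogeneous vector spaces
of commutative parabolic type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kamita described the $b$-functions of commutative parabolic type by means of
homomorphisms of generalized universal Verma modules. We give a short proof of
his theorems, in which the Casimir element produces the homomorphism and a
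comparison of leading terms shows that it is minimal. The irreducibility
criterion of Suga, Gyoja and Wachi follows as well. We use neither the
classification nor the decomposition of the polynomial ring under the Levi
subgroup.
\end{abstract}

\section{Introduction}

This paper concerns the approach of Kamita \cite{Kamita} to $b$-functions,
which carries the method of Kashiwara \cite{Kashiwara} over to parabolic
subalgebras.

Let $G$ be a simply-connected complex simple group, and let
$\fp=\fl\oplus\fn$ be a proper parabolic subalgebra of its Lie algebra $\fg$
with commutative nilpotent radical $\fn$. We write $L$ for the connected
subgroup with Lie algebra $\fl$, and $\fn^-$ for the opposite radical. Let
$\alpha_0$ be the simple root occurring in $\fn$, let $\varpi$ be its
fundamental weight, and let $V$ be the irreducible $\fg$-module with highest
weight $\varpi$. Fix a highest weight vector $v_+$ and a lowest weight vector
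$v_-$ of $V$.

Put $R=\CC[s]$, and let $R_{s\varpi}$ be $R$ with $\fp$ acting through the
character $s\varpi$. We consider the $R\otimes U(\fg)$-modules
\[
M=U(\fg)\otimes_{U(\fp)}(R_{s\varpi}\otimes\CC v_+),\qquad
N=U(\fg)\otimes_{U(\fp)}(R_{s\varpi}\otimes V)
\]
and the inclusion $\iota:M\to N$. If $\psi:N\to M$ is a homomorphism, then
$\psi\iota$ is multiplication by some $\xi\in R$. These polynomials $\xi$ form
an ideal $\Xi$. Let $\eta_0=\varpi,\eta_1,\dots,\eta_{r'}$ be the distinct
highest weights of the irreducible $\fl$-submodules of $V$, and put
\[
\xi_0(s)=\prod_{i=1}^{r'}
\bigl(|s\varpi+\rho+\varpi|^2-|s\varpi+\rho+\eta_i|^2\bigr).
\]
Here $2\rho$ is the sum of the positive roots, and
$|\lambda|^2=(\lambda,\lambda)$.

\begin{thm}[\cite{Kamita}]\label{thm-A}
The ideal $\Xi$ is generated by $\xi_0$.
\end{thm}

There is exactly one $\psi_0$ with $\psi_0\iota=\xi_0$. It defines a
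differential operator on $G$, which restricts to an operator $P'(\psi_0)$ on
$\exp\fn^-\simeq\fn^-$ (see Section \ref{sc-semi}).

\begin{thm}[\cite{Kamita}]\label{thm-B}
Let $(L,\fn)$ be regular. Up to constant factors, it has a unique irreducible
relative invariant $f$, the operator $P'(\psi_0)$ is $f(\partial)$, and the
$b$-function of $f$ is $\xi_0(s)$.
\end{thm}

\begin{thm}[\cite{Suga}, \cite{Gyoja}, \cite{Wachi}, \cite{Kamita}]\label{thm-C}
For $t\in\CC$, the module $M(t)=U(\fg)\otimes_{U(\fp)}\CC_{t\varpi}$ is
irreducible if and only if $\xi_0(t-m)\neq0$ for all integers $m\ge1$.
\end{thm}

A uniform formula for these $b$-functions is due to Muller, Rubenthaler and
Schiffmann \cite{MRS}, who used micro-local analysis. It can also be derived
from Jordan algebra theory and the gamma function of a symmetric cone
\cite{FK}. The proofs in \cite{Kamita} (we follow the arXiv version) use
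Moore's description of restricted roots, the multiplicity-free decomposition
of $\CC[\fn]$, a chain of regular subalgebras, and Sato's theorem
$\deg b=\deg f$. There Theorem \ref{thm-A} is deduced from the theory of
$b$-functions in the regular case, and the non-regular case is reduced to that
one. Some steps are checked by direct calculation for each type.

We need none of this. The module $V$ has a natural grading
$V_0\oplus\dots\oplus V_r$. An element $x\in\fn$ acts on $M$ as $s\partial_x$
plus an operator independent of $s$. Since it takes $r$ such elements to raise
$v_-$ to $v_+$, every nonzero member of $\Xi$ has degree at least $r$. On the
other hand, each $V_j$ is irreducible, so that $\xi_0$ has degree exactly $r$.
This proves Theorem \ref{thm-A} in the regular and non-regular cases at once,
and the leading coefficient in the same comparison identifies $P'(\psi_0)$.
Only textbook facts on roots and highest weight modules are assumed, together
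with the Nullstellensatz for Theorem \ref{thm-C}.

Several ingredients have precedents. Polynomials in the Casimir element acting
on a tensor product are familiar from the translation principle; see Vogan and
Wallach \cite{VW} for their use in functional equations, and Oda and Oshima
\cite{OO} for the related minimal polynomials. Passing to the leading term in
the highest weight goes back to Shapovalov \cite{Shapovalov}. The
irreducibility of the $V_j$ is recorded in the tables of Landsberg and Manivel
\cite{LM}, and our proof of it runs along Kostant's cascade \cite{Kostant}.
The link between regularity and $\mathfrak{sl}_2$-triples is known from
\cite{Rubenthaler} and \cite{MRS}. The idea of testing irreducibility on the
powers of $f$ is taken from \cite{Kamita}. No result of these papers is
assumed below.

\section{Prehomogeneous Vector Spaces}\label{sc-PV}

We use the terminology of Sato and Kimura \cite{SK}. A representation $E$ of a
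connected algebraic group is prehomogeneous if it has an open orbit. A
relative invariant is a nonzero polynomial on $E$ that transforms by a
character. Its irreducible factors are again relative invariants, because the
group is connected. Two relative invariants with the same character are
proportional, because their quotient is constant on the open orbit.

The space is regular if some relative invariant has nonzero Hessian. We shall
use only the consequence that a non-constant relative invariant exists. If $f$
and $f^*$ are relative invariants on $E$ and $E^*$ with inverse characters,
the $b$-function of $f$ is defined, up to a constant factor, by
$f^*(\partial)f^{s+1}=b(s)f^s$.

\section{Generalized Universal Verma Modules}\label{sc-Verma}

Let $\fh\subset\fl$ be the Cartan subalgebra and $W$ the Weyl group. We scale
the invariant form on $\fg$ so that $(\alpha_0,\alpha_0)=2$, which changes
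$\xi_0$ only by a constant. Then $(\varpi,\alpha)$ is the coefficient of
$\alpha_0$ in the root $\alpha$. It equals $1$, $0$, $-1$ for the roots of
$\fn$, $\fl$, $\fn^-$ respectively. Let $H\in\fh$ correspond to $\varpi$ under
the form. For $x\in\fn$ and $y\in\fn^-$ we have
\begin{equation}\label{eq-pair}
\varpi([x,y])=(H,[x,y])=([H,x],y)=(x,y).
\end{equation}
The form identifies $A=U(\fn^-)=S(\fn^-)$ with $\CC[\fn]$. Let $A_j$ be its
part of degree $j$. Then
\[
V=V_0\oplus\dots\oplus V_r,\qquad V_j=A_jv_+\neq0,
\]
where $H$ acts on $V_j$ by $|\varpi|^2-j$. We have $V_0=\CC v_+$,
$v_-\in V_r$ and $\fn V_j\subset V_{j-1}$. Hence we may define $f\in A_r$ by
\begin{equation}\label{eq-f}
x^rv_-=r!\,f(x)\,v_+\qquad(x\in\fn).
\end{equation}
We identify $M$ with $R\otimes A$, and write $1\otimes v$ for the element of
$N$ given by $v\in V$.

Let $C$ be the Casimir element, and put
\[
c_i(s)=|s\varpi+\rho+\eta_i|^2-|\rho|^2,\qquad
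Z(s)=\prod_{i=1}^{r'}\bigl(C-c_i(s)\bigr).
\]

\begin{prop}\label{prop-exist}
There is a homomorphism $\psi_0:N\to M$ with $\iota\psi_0=Z(s)$ and
$\psi_0\iota=\xi_0$.
\end{prop}

\begin{proof}
Number the $\eta_i$ so that $(\eta_i,\varpi)$ is non-increasing, and let
$E_i\subset V$ be the sum of the $\fl$-isotypic components of types
$\eta_0,\dots,\eta_i$. Then $\fn E_i\subset E_{i-1}$, so the $E_i$ induce a
filtration $M=N_0\subset\dots\subset N_{r'}=N$. The quotient $N_i/N_{i-1}$ is
generated by highest weight vectors of weight $s\varpi+\eta_i$, so $C$ acts on
it by $c_i$. Therefore $Z(s)$ maps $N$ into $M$, and it acts on $M$ by
$\prod_{i\ge1}(c_0-c_i)=\xi_0$.
\end{proof}

In \cite{Kamita} a polynomial $\xi_\varpi$ is defined as the product of the
factors $c_0-c_i$ along a filtration of $V$ starting at $\CC v_+$, whose
quotients are isotypic and of distinct types. Each $\eta_i$ occurs once in
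such a filtration, so the equality $\xi_\varpi=\xi_0$ stated there is
immediate.

\begin{prop}\label{prop-degree}
Let $\psi:N\to M$ be a nonzero homomorphism, and let $\psi\iota=\xi$. Then
$\xi\ne0$, $f\neq0$ and $\deg\xi\ge r$. If $\deg\xi=r$, then
$\psi(1\otimes v_-)=\kappa f$, where $\kappa$ is the leading coefficient of
$\xi$.
\end{prop}

\begin{proof}
For $x\in\fn$ and $y_i\in\fn^-$, moving $x$ to the right and using
\eqref{eq-pair} gives in $M$
\[
x\cdot y_1\cdots y_k=(s+1)\sum_i(x,y_i)\prod_{l\ne i}y_l
+\sum_{i<j}[[x,y_i],y_j]\prod_{l\ne i,j}y_l .
\]
Thus $x$ acts as $s\partial_x+D_x$, where $\partial_x$ is the derivative along
$x$ and $D_x\in\operatorname{End}A$ does not involve $s$.

Put $u=\psi(1\otimes v_-)$. It is nonzero since $1\otimes v_-$ generates $N$,
and the action of $H$ shows that $u\in R\otimes A_r$. Write
$u=s^du_d+\dots+u_0$ with $u_i\in A_r$ and $u_d\ne0$. Applying $\psi$ to
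\eqref{eq-f} and using $\partial_x^ru_d=r!\,u_d(x)$, we obtain
\[
f(x)\,\xi(s)=\frac1{r!}(s\partial_x+D_x)^ru
=u_d(x)\,s^{d+r}+(\text{lower powers of }s)
\]
for every $x\in\fn$. Taking $x$ with $u_d(x)\neq0$ shows that $f\neq0$ and
$\deg\xi=d+r$. The coefficient of $s^{d+r}$ then gives $u_d=\kappa f$. If
$\deg\xi=r$, then $d=0$ and $u=\kappa f$.
\end{proof}

In particular, $\psi$ is determined by $\psi\iota$.

\section{Commutative Parabolic Type}\label{sc-comm}

\begin{lem}\label{lem-layers}
Each $V_j$ is an irreducible $\fl$-module whose lowest weight lies in
$W\varpi$.
\end{lem}

\begin{proof}
This is clear for $j=0$. Assume it for some $j<r$, and let $v$ be a lowest
weight vector of $V_j$, of weight $\mu\in W\varpi$. For every root $\alpha$ we
have $(\mu,\alpha)\in\{0,\pm1\}$. Since no weight of $V$ is longer than $\mu$,
\begin{equation}\label{eq-kill}
\fg_\alpha v=0\quad\text{if }(\mu,\alpha)\ge0 .
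\end{equation}
Let $\fl^+$ be the sum of the positive root spaces of $\fl$. Then
\[
0\neq V_{j+1}=\fn^-U(\fl^+)v=U(\fl^+)\fn^-v .
\]

The weight $\nu=\varpi-\mu$ is dominant. Indeed,
$(\nu,\alpha_0)=1-(\mu,\alpha_0)\ge0$, and $(\nu,\alpha)=-(\mu,\alpha)\ge0$
for the other simple roots $\alpha$. Let $\beta$ be any root of $\fn$ with
$\fg_{-\beta}v\ne0$. By \eqref{eq-kill} we have $(\mu,\beta)=1$, that is,
$(\nu,\beta)=0$. So the support of $\beta$, which is connected and contains
$\alpha_0$, consists of simple roots orthogonal to $\nu$. Let $J$ be the
connected component of $\alpha_0$ in the set of such simple roots, and let
$\gamma$ be the highest root of the irreducible root system spanned by $J$.
Neither $J$ nor $\gamma$ depends on $\beta$.

One passes from $\beta$ to $\gamma$ through roots by adding elements of $J$
one at a time. None of them is $\alpha_0$, whose coefficient is already $1$.
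They are thus orthogonal to both $\varpi$ and $\nu$, hence to $\mu$, and their
root vectors kill $v$ by \eqref{eq-kill}. Since $\fg_{-\beta}$ is obtained
from $\fg_{-\gamma}$ by bracketing with these root vectors, we get
$\fg_{-\beta}v\subset U(\fl^+)\fg_{-\gamma}v$. Therefore
\[
V_{j+1}=U(\fl^+)\fg_{-\gamma}v .
\]
This is a finite dimensional lowest weight module, so it is irreducible, with
lowest weight $\mu-\gamma$. Finally $(\mu,\gamma)=1$, so $2/(\gamma,\gamma)$
is an integer, while the highest root $\gamma$ is at least as long as
$\alpha_0$. Hence $(\gamma,\gamma)=2$, and $\mu-\gamma$ is the reflection of
$\mu$ in $\gamma$.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{thm-A}]
By Lemma \ref{lem-layers} we have $r'=r$, and $\eta_j$ is the highest weight
of $V_j$. As $(\varpi,\varpi-\eta_j)=j$ and $|\eta_j|=|\varpi|$,
\begin{equation}\label{eq-xi}
\xi_0(s)=\prod_{j=1}^r2\bigl(js+(\rho,\varpi-\eta_j)\bigr).
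\end{equation}
This polynomial has degree $r$ and lies in $\Xi$ by Proposition
\ref{prop-exist}. By Proposition \ref{prop-degree} no nonzero element of $\Xi$
has smaller degree. Hence it generates $\Xi$.
\end{proof}

From now on we put $\kappa=2^rr!$ and $b(s)=\xi_0(s)/\kappa$. Proposition
\ref{prop-degree} also gives
\begin{equation}\label{eq-psi}
\psi_0(1\otimes v_-)=\kappa f .
\end{equation}
The next lemma shows in particular that $(L,\fn)$ is prehomogeneous.

\begin{lem}\label{lem-open}
If $x\in\fn$ and $f(x)\ne0$, then the $L$-orbit of $x$ is open.
\end{lem}

\begin{proof}
Let $y\in\fn^-$ be orthogonal to the tangent space $[\fl,x]$. By invariance of
the form, $[x,y]=0$. Hence
\[
r!\,f(x)\,yv_+=yx^rv_-=x^ryv_-=0 .
\]
By \eqref{eq-pair} we get $(x',y)v_+=x'yv_+=0$ for all $x'\in\fn$. Thus $y=0$,
and $[\fl,x]=\fn$.
\end{proof}

We also recover the usual closed form of $b$. It is not needed for the three
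theorems.

\begin{cor}
Let $\gamma_1,\dots,\gamma_r$ be the roots $\gamma$ found successively in the
proof of Lemma \ref{lem-layers}. The number $a$ of roots $\beta$ of $\fn$ with
$(\beta,\gamma_i)=(\beta,\gamma_k)=1$ is the same for all $i\neq k$, and
\[
b(s)=\prod_{j=1}^r\Bigl(s+1+\frac{j-1}{2}\,a\Bigr).
\]
Here we put $a=0$ if $r=1$.
\end{cor}

\begin{proof}
Two roots of $\fn$ have non-negative inner product, since their sum is neither
a root nor zero. As $\gamma_{j+1}$ is orthogonal to
$\nu=\gamma_1+\dots+\gamma_j$, the $\gamma_i$ are mutually orthogonal. They
are long, because $\gamma_1$ is the highest root of $\fg$. For a set $S$ of
$j$ indices, $\mu_S=\varpi-\sum_{i\in S}\gamma_i$ lies in $W\varpi$. It is
thus a weight of $V_j$ of the same length as $\eta_j$, hence conjugate to
$\eta_j$ under the Weyl group of $\fl$. So the number $n_j$ of roots $\beta$
of $\fn$ with $(\beta,\eta_j)=-1$ equals the number with
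$\sum_{i\in S}(\beta,\gamma_i)=2$.

Now $(\beta,\gamma_i)\in\{0,1\}$ unless $\beta=\gamma_i$, and
$\sum_{i=1}^r(\beta,\gamma_i)=1-(\beta,\mu_{\{1,\dots,r\}})\le2$. Taking $j=2$
gives $a=n_2-2$ for every pair of indices, and then $n_j=j+\binom j2a$ in
general. Since $\sum_{\alpha>0}|(\alpha,\cdot)|$ is $W$-invariant,
\[
2(\rho,\varpi)=\sum_{\alpha>0}|(\alpha,\eta_j)|=2(\rho,\eta_j)+2n_j .
\]
Substituting in \eqref{eq-xi} gives the formula.
\end{proof}

\section{Semi-invariants}\label{sc-semi}

Take a weight basis $\{v_i\}$ of $V$ containing $v_-$, with dual basis
$\{v_i^*\}$. For a homomorphism $\psi:N\to M$ write
$\psi(1\otimes v_i)=\sum_ks^ku_{ik}$ with $u_{ik}\in A$, and put
$Y_i=\sum_ku_{ik}(h_0-1)^k$, where $h_0$ is the coroot of $\alpha_0$. Viewing
$Y_i$ as a left invariant differential operator on $G$, we put
\[
(P(\psi)\varphi)(g)=\sum_i\langle v_i^*,g^{-1}v_-\rangle\,(Y_i\varphi)(g).
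\]
This is the operator $\tilde P_\varpi(\psi)$ whose restriction to $\exp\fn^-$
is studied in \cite{Kamita}. (The operator written there without a tilde is
its left translate by the longest element of $W$.) Since $\exp\fn^-$ fixes
$v_-$, only the term $v_i=v_-$ survives on this subgroup. By \eqref{eq-psi}
the restriction is
\begin{equation}\label{eq-P}
P'(\psi_0)=\kappa f(\partial).
\end{equation}

The semi-invariant $g\mapsto\langle v_-^*,gv_+\rangle$ restricts to the
polynomial
\[
F(y)=\langle v_-^*,e^yv_+\rangle\qquad(y\in\fn^-).
\]
It is nonzero because the vectors $e^yv_+$ span $Av_+=V$. Regularity is not
required in the following identity.

\begin{prop}\label{prop-Cayley}
We have $f(\partial)F^{s+1}=b(s)F^s$.
\end{prop}

\begin{proof}
Since $F^{-s}f(\partial)F^{s+1}$ is polynomial in $s$, we may assume that
$s=n$ is a positive integer. There is a $\fg$-homomorphism
$N\to V^{\otimes(n+1)}$ with $s\mapsto n$ and
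$1\otimes v\mapsto v_+^{\otimes n}\otimes v$. Applying it to \eqref{eq-psi},
where $\iota\psi_0=Z(s)$, we get
\[
\kappa f\cdot v_+^{\otimes(n+1)}=Z(n)\,(v_+^{\otimes n}\otimes v_-).
\]
The linear form $\ell=(v_-^*)^{\otimes(n+1)}$ vanishes on all irreducible
summands of $V^{\otimes(n+1)}$ except the one of highest weight $(n+1)\varpi$,
since only that summand contains the weight of $v_-^{\otimes(n+1)}$. Hence
$\ell\circ C=c_0(n)\ell$ and $\ell\circ Z(n)=\xi_0(n)\ell$.

Apply $\ell\circ e^y$ to both sides. As $\fn^-$ is commutative, the left side
becomes $\kappa(f(\partial)F^{n+1})(y)$. As $e^y$ commutes with $Z(n)$ and
fixes $v_-$, the right side becomes $\xi_0(n)F(y)^n$.
\end{proof}

\section{Regular Type}

Let $\chi$ be the character by which $L$ acts on $v_+$. Every character of $L$
is an integral power of $\chi$.

\begin{lem}\label{lem-regular}
Let $(L,\fn)$ be regular. Then $f$ and $F$ are relative invariants with
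characters $\chi^2$ and $\chi^{-2}$. Up to a constant factor, $f$ is the unique
irreducible relative invariant of $(L,\fn)$.
\end{lem}

\begin{proof}
Irreducible relative invariants exist by Section \ref{sc-PV}. Let $q$ be any
one of them, with character $\chi^k$. The action of $H$ gives
$\deg q=k|\varpi|^2$, so $k>0$. Choose $x\in\fn$ with $q(x)=1$, and let
$y\in\fn^-$ be the gradient of $q$ at $x$. For $z\in\fl$ we have
\[
(z,[x,y])=([z,x],y)=k\varpi(z)=k(z,H).
\]
So $[x,y]=kH$, and $(x,2H,2y/k)$ is an $\mathfrak{sl}_2$-triple. The
eigenvalues of $H$ on $V$, with their multiplicities, are therefore symmetric
about $0$. Thus $V_r=\CC v_-$, and $L$ acts on this line by $\chi^{-1}$. The
first assertion now follows from the definitions of $f$ and $F$.

The relative invariants $f^k$ and $q^2$ have the same character, so they are
proportional. Hence $f$ is a constant multiple of a power $q^m$. Let
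$0\neq e\in\fg_{\alpha_0}$. Since $v_-$ is a lowest weight vector of weight
$-\varpi$, we have $e^2v_-=0$. By \eqref{eq-f}, $f$ has degree at most one in
the direction of $e$. But $q$ has positive degree in this direction. Indeed,
$\{x'\in\fn\mid\partial_{x'}q=0\}$ is a proper $L$-submodule of $\fn$, whereas
$e$ generates $\fn$. Therefore $m=1$.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{thm-B}]
Lemma \ref{lem-regular} and \eqref{eq-P} give the first two assertions, and
Proposition \ref{prop-Cayley} says that $b$ is the $b$-function of $F$. A
Chevalley involution preserves the form and $L$, inverts $\chi$, and
interchanges $\fn$ and $\fn^-$. So it interchanges $f$ and $F$ up to
constants, and $b=\xi_0/\kappa$ is also the $b$-function of $f$.
\end{proof}

\section{Irreducibility of Verma Modules}

We no longer assume regularity. We identify $M(t)$ with $A=\CC[\fn]$. By the
tensor identity, specializing $N$ at $s=t$ gives $M(t)\otimes V$. Thus
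$\kappa^{-1}\psi_0$ gives $\fg$-homomorphisms
\[
M(t)\otimes V\to M(t+1),\qquad
1\otimes v_+\mapsto b(t),\qquad u\otimes v_-\mapsto uf\quad(u\in A).
\]
The last formula follows from \eqref{eq-psi} and $\fn^-v_-=0$. Composing $m$
of these maps, we obtain $\Psi_m:M(t-m)\otimes V^{\otimes m}\to M(t)$ with
\[
\Psi_m(1\otimes v_+^{\otimes m})=B_m:=b(t-1)\cdots b(t-m),\qquad
\Psi_m(1\otimes v_-^{\otimes m})=f^m .
\]

\begin{proof}[\sc Proof of Theorem \ref{thm-C}]
Suppose that $M(t)$ is irreducible. Then the nonzero map $\Psi_m$ is
surjective. In its source, the weight space of weight $t\varpi$ is spanned by
$1\otimes v_+^{\otimes m}$. Hence $B_m\ne0$ for every $m$.

Conversely, suppose that all $B_m$ are nonzero, and let $K\ne0$ be a submodule
of $M(t)$. Being stable under $\fn^-$ and $\fl$, it is an $L$-stable ideal of
$\CC[\fn]$. Its zero set is a proper closed $L$-stable subset, so $f$ vanishes
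on it by Lemma \ref{lem-open}. By the Nullstellensatz, $f^m\in K$ for some
$m\ge1$. Take $x\in\fn$ with $f(x)=1$. From \eqref{eq-f} and $x^{r+1}V=0$ we
get
\[
x^{mr}(1\otimes v_-^{\otimes m})=(mr)!\,(1\otimes v_+^{\otimes m}).
\]
Applying $\Psi_m$ shows that $K$ contains $x^{mr}\cdot f^m=(mr)!\,B_m$, a
nonzero constant. Hence $K=M(t)$.
\end{proof}

\end{document}
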